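\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal Enclosures for Rational Operator Functions]{Optimal Enclosures of the Numerical Range and the Spectrum of Multi-Pole Rational Operator Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

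\subjclass{47J10, 47A56, 47A12, 47A10}
\keywords{Rational operator function, numerical range, Davis--Wielandt shell, resolvent estimate}

\begin{abstract}
We study non-selfadjoint rational operator functions with $N$ Lorentz terms and selfadjoint coefficients. The numerical ranges of the coefficients form a box, which generates an enclosure of the numerical range of the function. We determine the boundary of this enclosure exactly for every $N$. It is generated by at most $2N(N+1)$ of the $(N+1)2^N$ edges of the box, and this number is optimal. We then find the smallest enclosure of the spectrum and the best bound on the resolvent that follow from the spectra of the coefficients. The bound rests on a general identity: after scalar shifts, the reverse triangle inequality gives the exact lower bound for a sum of operators taken from prescribed unitary orbits.
\end{abstract}

\maketitle

\section{Introduction}

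Waves in dispersive and absorptive media lead to non-selfadjoint operator functions that are rational in the frequency. The numerical range is a standard tool for locating the spectrum of an operator function \cite{Markus}, but it can seldom be computed. It is therefore natural to ask what can be deduced from the operator coefficients taken one at a time.

Let $A$ be a selfadjoint operator in a complex Hilbert space $\Hs$ and let $B_1,\dots,B_N$ be bounded and selfadjoint. For $c_j,d_j\geq0$ we consider
\begin{equation}\label{T}
T(\omega):=A-\omega^2-\sum_{j=1}^N\frac{\omega^2}{c_j-id_j\omega-\omega^2}B_j,\qquad \dom T(\omega)=\dom A.
\end{equation}
Such functions describe photonic crystals with a multi-pole Lorentz permittivity \cite{ET2}. Replace the coefficients by numbers from the box $\Omega:=\overline{W(A)}\times\overline{W(B_1)}\times\dots\times\overline{W(B_N)}$. The zeros of the resulting scalar functions form an enclosure $W_\Omega(T)$ of the numerical range $W(T)$.

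Engstr\"om and Torshage introduced this enclosure for $N=1$. Their main theorem \cite[Theorem 2.9]{ET} states that the four sides of $\Omega$ generate all of $W_\Omega(T)$ on the imaginary axis and precisely its boundary elsewhere. Torshage \cite{Tor} extended the enclosure and the study of its boundary to general functions with several selfadjoint coefficients. In the setting of polynomials, the edge theorem of Bartlett, Hollot, and Huang \cite{BHH} shows that the boundary of the root set of a polytope is contained in the root set of its edges. For $N>1$ this is in general only an inclusion, and it involves $(N+1)2^N$ edges.

We identify, for every $N$, the edges that matter and the parts of their root curves that form the boundary. Both are read off from the position of the points $(c_j,d_j)$ in the plane. At most $2N(N+1)$ edges are needed, for instance $220$ instead of $11264$ when $N=10$, and for every $N$ there are examples in which none of them can be omitted.

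The resolvent estimates in \cite{ET,Tor} are derived from the quadratic form of $T(\omega)$ and give no information inside the enclosure of the numerical range. We determine the best estimate that follows from the spectra of the coefficients. It is never worse than \cite[Corollary 4.6]{ET}, and it yields the minimal enclosure $\Sigma(T)\subset W_\Omega(T)$ of the spectrum. This inclusion can be strict already for $N=1$.

The closest earlier results on this second problem concern sums of operators. Wielandt \cite{Wie} described the possible eigenvalues of a sum of two normal matrices by means of separating circles. Li, Poon, and Sze \cite{LPS1,LPS2} used Davis--Wielandt shells to treat non-normal summands and, for matrices, three or more summands; see also \cite{ZYRQ} for separation of two shells. Choi and Li \cite{CL} proved that a shifted triangle inequality gives the largest norm of a sum of two operators from given unitary orbits. We prove the corresponding identity for the lower bound of a sum of any number of operators, one of which may be unbounded. To our knowledge this identity is new.

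Section 2 treats the boundary of $W_\Omega(T)$, with Theorem \ref{main} as the main result.

Section 3 examines the sharpness of that theorem. Proposition \ref{generic} shows that its exceptional set is generically empty, and Theorem \ref{sharp} that the number of edges is optimal.

Section 4 is devoted to the resolvent. The identity for sums is Theorem \ref{dual} and the optimal estimate is Theorem \ref{res}. For $N=1$, Corollary \ref{one} gives $\Sigma(T)$ and its boundary off the imaginary axis explicitly.

We write $\omega=\omega_\Re+i\omega_\Im$ and $x_+:=\max\{x,0\}$. The set where the denominators in \eqref{T} are non-zero is denoted by $\cC$, and $\cC_0:=\cC\setminus i\R$. Closures and boundaries of sets of frequencies are taken in $\cC$. Thus, unlike \cite{ET}, we do not adjoin the poles or $\infty$ to the enclosures.

\section{Boundary of the enclosure of the numerical range}

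Set $B_0:=A$, $c_0:=d_0:=0$, and define for $j=0,\dots,N$
\[
P_j:=(c_j,d_j),\quad q_j(\omega):=c_j-id_j\omega-\omega^2,\quad f_j:=q_0/q_j,\quad I_j:=\overline{W(B_j)}\subset\R,
\]
so that $f_0\equiv1$ and $\Omega=I_0\times\dots\times I_N$. Terms with the same $P_j$ can be merged, and we assume that the points $P_j$ are distinct. We also exclude the undamped case, where all $d_j$ vanish, and the scalar case, where $\Omega$ is a point. For $\beta\in\R^{N+1}$ and $X\subset\R^{N+1}$ let
\begin{equation}\label{enc}
\begin{gathered}
t_\beta(\omega):=-\omega^2+\sum_{j=0}^N\beta_jf_j(\omega),\\
W_X(T):=\{\omega\in\cC: t_\beta(\omega)=0\text{ for some }\beta\in X\}.
\end{gathered}
\end{equation}
Taking $\beta_j=(B_ju,u)$ with $\|u\|=1$ shows that $W(T)\subset W_\Omega(T)$.

As is customary in robust control \cite{Bar}, we use the convex value set
\[
Z(\omega):=\{t_\beta(\omega):\beta\in\Omega\}.
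\]
Only $I_0$ can be unbounded, and $f_0\equiv1$. Hence, if $\omega_n\to\omega$ in $\cC$, then
\begin{itemize}
\item[(a)] $t_\beta(\omega_n)-t_\beta(\omega)\to0$ uniformly in $\beta\in\Omega$;
\item[(b)] a sequence $\beta^n\in\Omega$ is bounded whenever $t_{\beta^n}(\omega_n)$ is bounded.
\end{itemize}
In particular, $Z(\omega)$ and $W_\Omega(T)$ are closed.

We place $\omega$ in the same plane as the points $P_j$ by means of the map
\[
P(\omega):=(|\omega|^2,-2\omega_\Im),
\]
which takes $\C\setminus i\R$ onto $\Pi:=\{(x,y):y^2<4x\}$. For $\omega\notin i\R$, the point $P(\omega)$ is the only real pair $(c,d)$ with $c-id\omega-\omega^2=0$. Thus $P(\omega)\neq P_j$ for $\omega\in\cC_0$.

\begin{defn}\label{active}
An \emph{oriented line} is a non-constant affine function $\ell:\R^2\to\R$, up to a positive factor. It passes through the points where it vanishes. Its \emph{sign vector} $e:=(\sgn\ell(P_j))_{j=0}^N$ determines the face
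\[
\Omega_\ell=\Omega_e:=\{\beta\in\Omega:\ \beta_j=\inf I_j\text{ if }e_j=1,\ \ \beta_j=\sup I_j\text{ if }e_j=-1\},
\]
which is empty if an infinite value is prescribed. Let $\cE$ be the set of sign vectors of the lines that meet $\Pi$ and pass through exactly one of $P_0,\dots,P_N$. For $e\in\cE$ we call $\Omega_e$ an \emph{active edge}, and we denote by $S_e$ the closure of the union of all lines with sign vector $e$.
\end{defn}

If $e_j=0$, then $S_e$ is a double sector with vertex $P_j$. During a full turn about $P_j$, an oriented line meets each of the other $N$ points twice. Consequently,
\begin{equation}\label{count}
\#\cE\leq 2N(N+1).
\end{equation}
The proof of the first lemma uses $1/q=\bar q/|q|^2$, as in the Gauss--Lucas theorem.

\begin{lem}\label{lines}
Let $\omega\in\cC_0$. There is a real-linear bijection $\xi\mapsto\ell$ from $\C$ onto the affine functions vanishing at $P(\omega)$ such that
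\begin{equation}\label{key}
\re(\xi f_j(\omega))=\frac{\ell(P_j)}{|q_j(\omega)|^2},\qquad j=0,\dots,N.
\end{equation}
Moreover:
\begin{itemize}
\item[\rm i)] For $\xi\neq0$, the set of minimizers of $\beta\mapsto\re(\xi t_\beta(\omega))$ on $\Omega$ is $\Omega_\ell$.
\item[\rm ii)] For $\beta\in\Omega$, we have $t_\beta(\omega)\in\partial Z(\omega)$ if and only if $\beta\in\Omega_\ell$ for some line $\ell$ through $P(\omega)$.
\item[\rm iii)] $f_k(\omega)/f_j(\omega)$ is real if and only if $P(\omega)$, $P_j$, $P_k$ are collinear.
\end{itemize}
\end{lem}
\begin{proof}
Since $\omega\notin i\R$, the map $L(x,y):=x-iy\omega$ is a real-linear bijection from $\R^2$ onto $\C$, and $q_j(\omega)=L(P_j-P(\omega))$. Hence \eqref{key} holds with
\[
\ell(X):=\re\bigl(\xi q_0(\omega)\overline{L(X-P(\omega))}\bigr),
\]
and i) follows. A point of a closed convex set lies on the boundary exactly when it minimizes a non-zero linear functional, which gives ii). Finally, $f_j(\omega)$ and $f_k(\omega)$ are linearly dependent over $\R$ exactly when such a functional annihilates both, which gives iii).
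\end{proof}

\begin{lem}\label{edges}
With $\cE$, $\Omega_e$, and $S_e$ as in Definition \ref{active}, every $\omega\in\cC$ satisfies
\[
\partial Z(\omega)=\{t_\beta(\omega):\ \beta\in\Omega_e\text{ for some }e\in\cE\text{ with }P(\omega)\in S_e\}.
\]
\end{lem}
\begin{proof}
If $\omega\in i\R$, then $Z(\omega)\subset\R$ and the inclusion $\supset$ is trivial. If $\omega\in\cC_0$ and $P(\omega)\in S_e$, then $P(\omega)$ lies on a limit $\ell$ of lines with sign vector $e$. Thus $\Omega_e\subset\Omega_\ell$, and Lemma \ref{lines} ii) applies.

Conversely, let $z\in\partial Z(\omega)$. Choose $\omega_n\to\omega$ in $\cC_0$ such that $P(\omega_n)$ is not collinear with any two of the $P_j$. By (a), each disk centered at $z$ meets both $Z(\omega_n)$ and its complement for large $n$. Hence there are $z_n\in\partial Z(\omega_n)$ with $z_n\to z$. Write $z_n=t_{\beta^n}(\omega_n)$, where $\beta^n\in\Omega_{\ell_n}$ and $\ell_n$ passes through $P(\omega_n)$. This line contains at most one $P_j$. If it contains none, rotate it about $P(\omega_n)$ until it first meets one, which can only enlarge $\Omega_{\ell_n}$. Its sign vector $e$ then belongs to $\cE$, and $P(\omega_n)\in S_e$. By (b), there is a subsequence along which $e$ is constant and $\beta^n\to\beta\in\Omega_e$. Then $z=t_\beta(\omega)$ and $P(\omega)\in S_e$.
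\end{proof}

Define
\begin{equation}\label{Gamma}
E:=\bigcup_{e\in\cE}\Omega_e,\qquad
\Gamma:=\bigcup_{e\in\cE}\{\omega\in W_{\Omega_e}(T)\setminus i\R:\ P(\omega)\in S_e\}.
\end{equation}
The preimage of a line under $P$ lies on a circle or a horizontal line. Thus $\Gamma$ consists of the root curves of the active edges, cut off by explicit circles and lines. By Lemma \ref{edges},
\begin{equation}\label{GammaZ}
\Gamma=\{\omega\in\cC_0:0\in\partial Z(\omega)\}.
\end{equation}

\begin{defn}\label{exc}
The \emph{exceptional set} $M\subset\Gamma$ consists of the points $\omega\in\cC_0$ for which there are a line $\ell$ through $P(\omega)$ and at least two of the $P_j$, and a point $\beta\in\Omega_\ell$, such that $t_\beta(\omega)=t_\beta'(\omega)=0$.
\end{defn}

The second part of the next lemma is in the spirit of a boundary criterion for matrix polynomials due to Maroulas and Psarrakos \cite{MP}.

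\begin{lem}\label{bdry}
Let $\omega_0\in\cC_0$, let $\ell$ pass through $P(\omega_0)$, and assume that $\omega_0\in W_{\Omega_\ell}(T)$. Each of the following conditions implies $\omega_0\in\partial W_\Omega(T)$:
\begin{itemize}
\item[\rm i)] The line $\ell$ passes through at most one $P_j$.
\item[\rm ii)] There is no $\beta\in\Omega_\ell$ with $t_\beta(\omega_0)=t_\beta'(\omega_0)=0$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\xi$ correspond to $\ell$ at $\omega_0$. By Lemma \ref{lines} i), $\re(\xi t_\beta(\omega_0))\geq0$ on $\Omega$, with equality exactly on $\Omega_\ell$.

i) Set $\varphi:=\xi f_j(\omega_0)/f_j$ if $\ell(P_j)=0$, and $\varphi:=\xi$ if there is no such $j$. In the first case $\re(\varphi f_j)\equiv0$. In both cases the signs of all the functions $\re(\varphi f_k)$ are therefore constant near $\omega_0$. Choose $b\in\Omega_\ell$ with $t_b(\omega_0)=0$. Near $\omega_0$ we then have $\re(\varphi t_\beta)\geq\re(\varphi t_b)$ for all $\beta\in\Omega$. The holomorphic function $\varphi t_b$ is non-constant and vanishes at $\omega_0$. Its real part is thus positive at points arbitrarily close to $\omega_0$, and these points are outside $W_\Omega(T)$.

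ii) The set $F:=\{\beta\in\Omega:t_\beta(\omega_0)=0\}\subset\Omega_\ell$ is compact and convex. So is $\{t_\beta'(\omega_0):\beta\in F\}$, which does not contain zero. Hence there is $h\in\C$ with $\re(\xi ht_\beta'(\omega_0))>0$ on $F$. Suppose that $t_{\beta^n}(\omega_0+\tau_nh)=0$, where $\beta^n\in\Omega$ and $\tau_n\downarrow0$. By (b), we may assume that $\beta^n\to\beta\in F$. Then
\[
0\geq\re\Bigl(\xi\,\frac{t_{\beta^n}(\omega_0+\tau_nh)-t_{\beta^n}(\omega_0)}{\tau_n}\Bigr)\longrightarrow\re(\xi ht_\beta'(\omega_0))>0,
\]
which is impossible. Thus $\omega_0+\tau h\notin W_\Omega(T)$ for small $\tau>0$.
\end{proof}

For a line $\ell$ through $P_j$, set $C_\ell:=\{\omega\in\cC_0:\ell(P(\omega))=0\}$. Lemma \ref{lines} iii) shows that
\begin{equation}\label{h}
h_{\ell,j}:=\im\frac{t_\beta}{f_j}=\im q_j+\sum_{k:\,\ell(P_k)\neq0}\beta_k\im\frac{q_j}{q_k}\qquad\text{on }C_\ell,
\end{equation}
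and this function is the same for all $\beta\in\Omega_\ell$.

\begin{lem}\label{finite}
Only finitely many points of the exceptional set $M$ belong to $\partial W_\Omega(T)$.
\end{lem}
\begin{proof}
Let $\omega_0\in M\cap\partial W_\Omega(T)$, with $\ell$ and $\beta$ as in Definition \ref{exc}. Assume first that, for some $j$, every $\beta_k$ with $k\neq j$ is an endpoint of $I_k$. The function $(t_\beta/f_j)'$ vanishes at $\omega_0$ and does not depend on $\beta_j$. It is therefore one of finitely many rational functions, and it is non-zero since $t_\beta/f_j\sim-\omega^2$ at infinity. This leaves finitely many possibilities for $\omega_0$.

Otherwise, two coordinates $\beta_j$, $\beta_k$ are interior points of their intervals, and $\ell$ passes through $P_j$ and $P_k$. There are finitely many such pairs $(\ell,j)$. The function $h_{\ell,j}$ is rational on a circle or a line and vanishes at $\omega_0$. It thus suffices to rule out $h_{\ell,j}\equiv0$.

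The function $\phi:=f_k/f_j=q_j/q_k$ is real on $\cC_0$ exactly along $C_\ell$. If $\phi'(\omega_0)=0$, then the polynomial $q_j-\phi(\omega_0)q_k$ has a double zero at $\omega_0$ and a further zero at $-\overline{\omega_0}$. It then vanishes identically, contrary to $P_j\neq P_k$. Hence $z:=\phi(\omega)-\phi(\omega_0)$ is a local coordinate, and $t_\beta/f_j=g(z)$ with $g(z)=O(z^2)$.

Suppose that $h_{\ell,j}\equiv0$. Then $g$ has real Taylor coefficients. Set $y:=-\im g(z)/\im z$ for non-real $z$ and $y:=0$ for real $z$, and let $x:=-g(z)-yz$. Both $x$ and $y$ are real and tend to zero with $z$. Adding $y$ to $\beta_k$ and $x-y\phi(\omega_0)$ to $\beta_j$ gives, for small $z$, a point $\beta'\in\Omega$ with
\[
t_{\beta'}(\omega)/f_j(\omega)=g(z)+x+yz=0.
\]
Thus $\omega_0$ is an interior point of $W_\Omega(T)$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $E$ and $\Gamma$ be the sets \eqref{Gamma}, which involve at most $2N(N+1)$ edges of $\Omega$, and let $M$ be as in Definition \ref{exc}. The enclosure $W_\Omega(T)$ satisfies:
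\begin{itemize}
\item[\rm i)] $W_\Omega(T)\cap i\R=W_E(T)\cap i\R$.
\item[\rm ii)] $\partial W_\Omega(T)\setminus i\R=\overline{\Gamma\setminus M}\setminus i\R$. This set is contained in $\Gamma$ and differs from $\Gamma\setminus M$ by finitely many points.
\end{itemize}
\end{thm}
\begin{proof}
i) On the imaginary axis $Z(\omega)=\partial Z(\omega)$, and Lemma \ref{edges} applies.

ii) If zero is interior to $Z(\omega)$, it is interior to a triangle with vertices of the form $t_\beta(\omega)$, and this persists for nearby $\omega$. Together with \eqref{GammaZ}, Lemma \ref{lines} ii), and Lemma \ref{bdry}, this gives
\[
\Gamma\setminus M\subset\partial W_\Omega(T)\setminus i\R\subset\Gamma.
\]
By Lemma \ref{finite}, it remains to show that $\partial W_\Omega(T)$ has no isolated point $\omega_0\in\cC_0$. A small punctured disk about such a point is connected, misses the boundary, and meets the complement of $W_\Omega(T)$. It is therefore disjoint from $W_\Omega(T)$. Take $\beta\in\Omega$ with $t_\beta(\omega_0)=0$, and obtain $\beta'\in\Omega$ by a small change of one coordinate. By Hurwitz's theorem, $t_{\beta'}$ has a zero in the disk. This zero is not $\omega_0$, since no $f_j(\omega_0)$ vanishes, and we have a contradiction.
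\end{proof}

\section{Analysis of the exceptional set and the active edges}

We now show that $M$ is usually empty, that it cannot be ignored in general, and that the family of active edges cannot be reduced.

\subsection{The exceptional set}

\begin{prop}\label{generic}
We have $M=\emptyset$, and hence $\partial W_\Omega(T)\setminus i\R=\Gamma$, in the following cases:
\begin{itemize}
\item[\rm i)] For every $\Omega$, if $P_0,\dots,P_N$ are collinear.
\item[\rm ii)] For Lebesgue almost every choice of the finite endpoints of $I_0,\dots,I_N$, if $P_0,\dots,P_N$ are arbitrary.
\end{itemize}
\end{prop}
\begin{proof}
Fix one of the finitely many lines $\ell$ through at least two of the points, one of which is $P_j$. If $\ell$ gives rise to $\omega\in M$, then the function \eqref{h} and its derivative along $C_\ell$ vanish at $\omega$.

i) Here $\ell$ contains all the points and $h_{\ell,0}(\omega)=-2\omega_\Re\omega_\Im$. A zero in $C_\ell$ would give $P(\omega)=(|\omega|^2,0)$. Then $\ell$ is the horizontal axis and all $d_j$ vanish, which was excluded.

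ii) By i), we may assume that $\ell(P_k)\neq0$ for some $k$. Then $\im(q_j/q_k)$ has no zero on $C_\ell$, and $h_{\ell,j}/\im(q_j/q_k)=\beta_k-g$ for a smooth function $g$ that does not depend on $I_k$. The endpoint $\beta_k$ must thus be a critical value of $g$. The claim follows from the theorems of Sard and Fubini.
\end{proof}

For $N=1$ we have $E=\partial\Omega$ and $S_e=\R^2$ for all $e\in\cE$. Theorem \ref{main} and Proposition \ref{generic} i) then reduce to \cite[Theorem 2.9]{ET} on $\cC$.

\begin{rem}
For $N=2$ the set $\Gamma$ can contain interior points of $W_\Omega(T)$. Let $P_1=(1,2)$, $P_2=(3,2)$, $\Omega=[0,1]\times[-1,1]^2$, and $\lambda:=\omega^2+2i\omega$. Near $\omega_0=1-i$, where $\lambda=2$, the equation $t_{(0,\beta_1,\beta_2)}(\omega)=0$ reads
\[
(1-\lambda)(3-\lambda)+\beta_1(3-\lambda)+\beta_2(1-\lambda)=0.
\]
For $(\beta_1,\beta_2)=(1/2,-1/2)$ the left-hand side is $(\lambda-2)^2$, and nearby pairs give all nearby real monic quadratics. Hence $\omega_0$ is an interior point. On the other hand, the line $\ell(x,y)=2-y$ through $P(\omega_0)=(2,2)$ shows that $\omega_0\in\Gamma$.
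\end{rem}

\subsection{The number of active edges}

We call an edge of $\Omega$ \emph{indispensable} if there is $\omega\in\partial W_\Omega(T)\setminus i\R$ such that $t_\beta(\omega)=0$ has exactly one solution $\beta\in\Omega$, and this solution lies in the relative interior of the edge.

\begin{lem}\label{need}
Assume that $\Omega$ has interior points. Let $e\in\cE$, let $\beta$ lie in the relative interior of $\Omega_e$, and let $\omega\in\cC_0$ be a zero of $t_\beta$. If $P(\omega)$ lies on a line with sign vector $e$, then $\Omega_e$ is indispensable.
\end{lem}
\begin{proof}
Lemma \ref{bdry} i) gives $\omega\in\partial W_\Omega(T)$. By Lemma \ref{lines} i), every solution in $\Omega$ lies on $\Omega_e$. Only one coordinate $\beta_j$ varies there, and $f_j(\omega)\neq0$.
\end{proof}

\begin{thm}\label{sharp}
The active edges in Definition \ref{active} are optimal in two senses:
\begin{itemize}
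\item[\rm i)] For any $P_1,\dots,P_N$ and any $e\in\cE$, there is a box $\Omega$ for which $\Omega_e$ is indispensable.
\item[\rm ii)] For every $N\geq1$ there are $c_j,d_j>0$, $j=1,\dots,N$, and a compact box $\Omega\subset(0,\infty)^{N+1}$ with $2N(N+1)$ indispensable edges.
\end{itemize}
\end{thm}
\begin{proof}
i) Choose $\omega\in\cC_0$ with $P(\omega)$ on a line with sign vector $e$. By Lemma \ref{lines} iii), the numbers $f_k(\omega)$ span $\C$ over $\R$, so $t_\beta(\omega)=0$ for some real $\beta$. Take a box with $\beta$ in the relative interior of $\Omega_e$ and apply Lemma \ref{need}.

ii) Let $P_j:=(N^3j,j^2)$, which lies in $\Pi$ for $j\geq1$. In the variable $\zeta:=-i\omega$, the real polynomials $q_j=\zeta^2+d_j\zeta+c_j$ are pairwise coprime. Consider the map
\[
(x_k,y_k)_{k=0}^N\mapsto\prod_{k=0}^N(q_k+x_k+y_k\zeta)
\]
into the real monic polynomials of degree $2N+2$. Its differential at zero sends $(x_k,y_k)$ to $\sum_k(x_k+y_k\zeta)\prod_{l\neq k}q_l$ and is bijective, by partial fractions. Let $b:=(\eta,\dots,\eta)$ with $\eta>0$ small. The zeros of $t_b$ in $\cC_0$ are those of $\prod_kq_k+\eta\sum_k\prod_{l\neq k}q_l$. By the inverse function theorem, this polynomial is a product of monic quadratics with coefficient pairs
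\[
Q_k=P_k+(\eta,0)+O(\eta^2),\qquad k=0,\dots,N.
\]
All $Q_k$ lie in $\Pi\setminus\{P_0,\dots,P_N\}$. Thus $Q_k=P(\omega_k)$ for zeros $\omega_k\in\cC_0$ of $t_b$.

Fix $j$. The slopes $a_k:=(j+k)/N^3$ of the lines $P_jP_k$, $k\neq j$, are positive and increase with $k$. They divide $\R\cup\{\infty\}$ into $N$ open arcs. For $k\neq j$, the slope of $P_jQ_k$ is
\[
a_k-\frac{a_k\eta}{N^3(k-j)}+O(\eta^2),
\]
which is slightly larger than $a_k$ if $k<j$ and slightly smaller if $k>j$. The interval between consecutive slopes $a_k<a_l$ therefore contains the slope of $P_jQ_k$ if $k<j$, and that of $P_jQ_l$ otherwise. The remaining arc contains zero, and hence also the slope of $P_jQ_j$, which is $O(\eta)$.

Each arc thus contains the slope of a line through $P_j$ and some $Q_k\in\Pi$. The arcs, with both orientations, give $2N$ different sign vectors, since the affine functions with a given sign vector form a convex set. Hence equality holds in \eqref{count}, and each $e\in\cE$ is the sign vector of a line through some $P(\omega_k)$. This last property persists when $\omega_k$ is moved slightly. Let $\Omega$ be a sufficiently small cube centered at $b$. For every $\beta\in\Omega$, the function $t_\beta$ then has a zero close to each $\omega_k$, and Lemma \ref{need} applies to the midpoint of every active edge.
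\end{proof}

\section{Optimal resolvent estimates}

The estimate of \cite[Corollary 4.6]{ET}, extended to several coefficients in \cite{Tor}, is
\begin{equation}\label{old}
\|T^{-1}(\omega)\|\leq\frac1{\epsilon_0(\omega)},\qquad \epsilon_0(\omega):=\min_{\beta\in\Omega}|t_\beta(\omega)|,\qquad\omega\notin W_\Omega(T).
\end{equation}
By Lemma \ref{edges}, it is enough to minimize over the active edges. In this section we improve \eqref{old} by using the gaps in the spectra of the coefficients.

\subsection{Sums of operators from unitary orbits}

For a densely defined operator $X$, let $m(X):=\inf\{\|Xu\|:u\in\dom X,\ \|u\|=1\}$, and let $\cD(X)\subset\C\times\R$ be the closure of the Davis--Wielandt shell
\[
\{((Xu,u),\|Xu\|^2):u\in\dom X,\ \|u\|=1\}.
\]
The joint numerical range of three Hermitian forms on a complex space of finite dimension at least three is convex \cite{AT}. Restriction to three-dimensional subspaces shows that $\cD(X)$ is convex if $\dim\Hs\geq3$. For a normal $2\times2$ matrix it is a segment. For $p=(w,y)\in\cD(X)$ and $z\in\C$ set
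\[
s:=\sqrt{y-|w|^2},\qquad \rho(p,z):=|w-z|^2+s^2=y-2\re(\bar zw)+|z|^2.
\]
The function $\rho$ is affine in $p$, with infimum $m(X-z)^2$ and supremum $\|X-z\|^2$.

In this subsection, $X_0$ is densely defined and $X_1,\dots,X_N$ are bounded. We assume that $\dim\Hs\geq3$, or that $\dim\Hs=2$ and all $X_j$ are normal. Define
\begin{equation}\label{mu}
\mu:=\inf\Bigl\{m\Bigl(\sum_{j=0}^NU_jX_jU_j^*\Bigr):U_0,\dots,U_N\text{ unitary}\Bigr\}.
\end{equation}
For $p=(p_j)\in\cD:=\prod_j\cD(X_j)$, let $\Delta_k(p):=s_k-\sum_{j\neq k}s_j$ and $\Delta:=\max_k(\Delta_k)_+$. Since $\Delta_k+\Delta_l\leq0$ for $k\neq l$, the open sets $\{\Delta_k>0\}$ are disjoint. Hence:
\begin{itemize}
\item[(c)] on a connected set where $\Delta>0$, we have $\Delta=\Delta_k$ for one fixed $k$.
\end{itemize}
The next lemma is a quantitative form of the method of \cite{Wie,LPS1}.

\begin{lem}\label{primal}
The number \eqref{mu} satisfies $\mu^2=\inf_{p\in\cD}\bigl(|\sum_jw_j|^2+\Delta(p)^2\bigr)$.
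\end{lem}
\begin{proof}
For a unit vector $u$, write $U_jX_jU_j^*u=w_ju+v_j$ with $v_j\perp u$. This defines $p\in\cD$ with $s_j=\|v_j\|$, and $\|\sum_jv_j\|\geq\Delta(p)$. The inequality $\geq$ follows.

Conversely, let $X_ju_j=w_ju_j+v_j$ with unit vectors $u_j\perp v_j$. The corresponding points $p$ are dense in $\cD$. There are unimodular $\eta_j$ with $|\sum_j\eta_js_j|=\Delta(p)$. Indeed, this is clear if $\Delta(p)>0$, and otherwise the $s_j$ are the side lengths of a closed, possibly degenerate, plane polygon. Choose orthonormal $g_1,g_2$ and unitary $U_j$ with $U_ju_j=g_1$ and $U_jv_j=\eta_js_jg_2$. Then $\|\sum_jU_jX_jU_j^*g_1\|^2=|\sum_jw_j|^2+\Delta(p)^2$.
\end{proof}

For two operators, the identity in the following lemma is a form of the theorem of Choi and Li \cite{CL}.

\begin{lem}\label{upper}
Let $Y_1,\dots,Y_n$ be bounded operators, possibly in different spaces, with convex $\cD(Y_j)$. For $p\in\prod_j\cD(Y_j)$ and $z\in\C$ define
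\[
\Phi(p,z):=\Bigl|\sum_jw_j-z\Bigr|^2+\Bigl(\sum_js_j\Bigr)^2,\qquad R(z):=\min_{z_1+\dots+z_n=z}\sum_j\|Y_j-z_j\|.
\]
Then $\Phi$ is concave in $p$, and $\max_p\Phi(p,z)=R(z)^2$.
\end{lem}
\begin{proof}
We have
\begin{equation}\label{mink}
\sqrt{\Phi(p,z)}=\min_{z_1+\dots+z_n=z}\sum_j\sqrt{\rho(p_j,z_j)}.
\end{equation}
Here $\leq$ is the triangle inequality for the vectors $(w_j-z_j,s_j)$. Equality holds when $w_j-z_j=\theta_j(\sum_lw_l-z)$, where $\theta_j\geq0$, $\sum_j\theta_j=1$, and $s_j=\theta_j\sum_ls_l$. The square of the sum in \eqref{mink} is a sum of geometric means of non-negative affine functions of $p$. It is thus concave in $p$, and so is the minimum $\Phi$.

The sum in \eqref{mink} is continuous, concave in $p$, and convex in $(z_j)$, and $p$ ranges over a compact convex set. By the minimax theorem \cite{Sion}, the maximum over $p$ and the minimum over $(z_j)$ can be interchanged. This gives the identity.
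\end{proof}

\begin{thm}\label{dual}
The number \eqref{mu} is given by $\mu=\nu_+$, where
\[
\nu:=\sup_{z_0+\dots+z_N=0}\ \max_{0\leq k\leq N}\Bigl(m(X_k-z_k)-\sum_{j\neq k}\|X_j-z_j\|\Bigr)
\]
and the norm of an unbounded operator is $\infty$.
\end{thm}
\begin{proof}
The triangle inequality gives $\mu\geq\nu_+$. Let $\delta:=\inf_{\cD}|\sum_jw_j|$, so that $\delta\leq\mu$ by Lemma \ref{primal}.

We first show that $\nu\geq\delta$ if $\delta>0$. The sums $\sum_jw_j$ form a convex set. After multiplying all $X_j$ by one unimodular constant, we may therefore assume that the numbers $a_j:=\inf\re w_j$ satisfy $\sum_ja_j\geq\delta$. Take $z_0=-N\tau$ and $z_j=\tau$ for $j\geq1$. Then $m(X_0-z_0)\geq a_0+N\tau$, while
\[
\|X_j-\tau\|\leq(\tau^2-2a_j\tau+\|X_j\|^2)^{1/2}=\tau-a_j+o(1),\qquad\tau\to\infty.
\]
Thus $\nu\geq\delta$.

It remains to prove $\nu\geq\epsilon$ whenever $\delta<\epsilon<\mu$. The set $\cD_\epsilon:=\{p\in\cD:|\sum_jw_j|\leq\epsilon\}$ is non-empty and convex. By Lemma \ref{primal} and (c), there is a fixed index $k$ such that
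\begin{equation}\label{dom}
s_k>\sum_{j\neq k}s_j+\Bigl(\epsilon^2-\Bigl|\sum_{j=0}^Nw_j\Bigr|^2\Bigr)^{1/2}\qquad\text{on }\cD_\epsilon.
\end{equation}
If $X_0$ is unbounded, then $\cD(X_0)$ is an unbounded closed convex subset of $\{y\geq|w|^2\}$. It thus has $(0,1)$ as a recession direction. In that case $s_0$ can be made arbitrarily large without changing $w_0$, which forces $k=0$. Hence the operators $X_j$, $j\neq k$, are always bounded.

Let $X_{N+1}$ be $\epsilon$ times the bilateral shift. Then
\[
\cD(X_{N+1})=\{(w,\epsilon^2):|w|\leq\epsilon\},\qquad\|X_{N+1}-z\|=\epsilon+|z|.
\]
Let $\Phi$ and $R$ be the functions of Lemma \ref{upper} for the operators $X_j$ with $0\leq j\leq N+1$, $j\neq k$. Define
\[
\psi(w):=\inf\Bigl\{y_k-\Phi(p,0):\ p\in\cD\times\cD(X_{N+1}),\ \sum_{j=0}^{N+1}w_j=w\Bigr\}.
\]
By Lemma \ref{upper}, $\psi$ is convex and bounded below. It is finite near zero because $\epsilon>\delta$. If $\sum_{j=0}^{N+1}w_j=0$, then the last term in \eqref{dom} is $s_{N+1}$, and
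\[
y_k-\Phi(p,0)=s_k^2-\Bigl(\sum_{j\leq N+1,\ j\neq k}s_j\Bigr)^2>0.
\]
Hence $\psi(0)\geq0$. A subgradient of $\psi$ at zero provides $z\in\C$ with $\psi(w)+2\re(\bar zw)\geq0$ for all $w$. For every $p\in\cD\times\cD(X_{N+1})$ we obtain
\[
\rho(p_k,-z)-\Phi(p,z)=y_k-\Phi(p,0)+2\re\Bigl(\bar z\sum_{j=0}^{N+1}w_j\Bigr)\geq0.
\]
Since $\Phi$ does not depend on $p_k$, Lemma \ref{upper} yields $m(X_k+z)\geq R(z)$. Thus there are numbers $z_j$, $j\neq k$, with sum $z$ such that
\[
m(X_k+z)\geq\sum_{j\leq N,\ j\neq k}\|X_j-z_j\|+\epsilon+|z_{N+1}|.
\]
Set $z_k:=z_{N+1}-z$. Then $z_0+\dots+z_N=0$ and $m(X_k-z_k)\geq m(X_k+z)-|z_{N+1}|$. Consequently $\nu\geq\epsilon$.
\end{proof}

\subsection{The minimal enclosure of the spectrum}

Let $K_j:=\sigma(B_j)$ and define for $\omega\in\cC$
\begin{equation}\label{eps}
\epsilon_*(\omega):=\sup_{z_0+\dots+z_N=\omega^2}\max_k\Bigl(\dist(z_k,f_k(\omega)K_k)-\sum_{j\neq k}\sup_{x\in K_j}|f_j(\omega)x-z_j|\Bigr)_+.
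\end{equation}
We set $\Sigma(T):=\{\omega\in\cC:\epsilon_*(\omega)=0\}$.

A \emph{gap} of $K_j$ is a bounded component of $\R\setminus K_j$. For $x\in I_j$, let $v_j^-(x):=(x-a)(b-x)$ if $x$ lies in a gap $(a,b)$, and $v_j^-(x):=0$ if $x\in K_j$. Let $v_j^+(x):=(x-\min K_j)(\max K_j-x)$ if $B_j$ is bounded, and $v_0^+:=\infty$ if $A$ is unbounded. Finally, for $\beta\in\Omega$ put
\[
\gamma_\beta(\omega):=\max_k\Bigl(|f_k(\omega)|\sqrt{v_k^-(\beta_k)}-\sum_{j\neq k}|f_j(\omega)|\sqrt{v_j^+(\beta_j)}\Bigr)_+.
\]

\begin{thm}\label{res}
For the operator function \eqref{T}, the function $\epsilon_*$ in \eqref{eps} is continuous and has the following properties:
\begin{itemize}
\item[\rm i)] $\epsilon_*(\omega)^2=\min_{\beta\in\Omega}\bigl(|t_\beta(\omega)|^2+\gamma_\beta(\omega)^2\bigr)$. In particular, $\epsilon_*\geq\epsilon_0$.
\item[\rm ii)] $\sigma(T)\subset\Sigma(T)\subset W_\Omega(T)$, and $\|T^{-1}(\omega)\|\leq1/\epsilon_*(\omega)$ on $\cC\setminus\Sigma(T)$.
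\item[\rm iii)] $\epsilon_*(\omega)=\inf m(\tilde T(\omega))$, where $\tilde T$ ranges over the functions obtained by replacing each coefficient of $T$ by a unitarily equivalent operator.
\item[\rm iv)] There is a function $T_*$ of the form \eqref{T}, whose coefficients have the spectra $K_0,\dots,K_N$, such that $\sigma(T_*)=\Sigma(T)$ and $\|T_*^{-1}(\omega)\|=1/\epsilon_*(\omega)$ for all $\omega\in\cC\setminus\Sigma(T)$.
\end{itemize}
\end{thm}
\begin{proof}
Since $\Omega$ is not a point, $\dim\Hs\geq2$. Theorem \ref{dual}, applied to the normal operators $X_0=A-\omega^2$ and $X_j=f_j(\omega)B_j$, gives iii). The functions $\omega\mapsto m(\tilde T(\omega))$ are locally equicontinuous, so $\epsilon_*$ is continuous.

i) By the spectral theorem and convexity, $\cD(B_j)$ is the closed convex hull of $\{(x,x^2):x\in K_j\}$. That is,
\[
\cD(B_j)=\{(x,x^2+v)\in\R^2:\ x\in I_j,\ v_j^-(x)\leq v\leq v_j^+(x)\}.
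\]
In Lemma \ref{primal} we therefore have $\sum_jw_j=t_\beta(\omega)$ and $s_j=|f_j(\omega)|\sqrt{v_j}$, where $\beta\in\Omega$ and $v_j^-(\beta_j)\leq v_j\leq v_j^+(\beta_j)$. For fixed $\beta$, the minimum of $\Delta$ over $(v_j)$ is attained and is at least $\gamma_\beta(\omega)$. If it is positive, then $\Delta=\Delta_k$ for one $k$ by (c), and minimizing $\Delta_k$ gives the $k$-th term in $\gamma_\beta(\omega)$. Thus the minimum always equals $\gamma_\beta(\omega)$. The infimum over $\beta$ is attained by (b) and the continuity of $\gamma_\beta$ in $\beta$.

ii) By iii), $m(T(\omega))\geq\epsilon_*(\omega)$. The adjoint $T(\omega)^*$ is obtained by conjugating $\omega^2$ and all $f_j(\omega)$, which does not change \eqref{eps}. Hence also $m(T(\omega)^*)\geq\epsilon_*(\omega)$. If $\epsilon_*(\omega)>0$, the closed operator $T(\omega)$ is thus invertible with the stated bound. The second inclusion follows from i).

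iv) Choose countably many functions $\tilde T_n$ as in iii) such that $\inf_nm(\tilde T_n(\omega))=\epsilon_*(\omega)$ on a countable dense subset of $\cC$. Let $T_*$ be their direct sum. Its coefficients have the spectra $K_j$, and $m(T_*(\omega))=\epsilon_*(\omega)$ on all of $\cC$ by continuity. The claim follows from ii) applied to $T_*$.
\end{proof}

\begin{rem}
If no $K_j$ has a gap, then $\epsilon_*=\epsilon_0$. In general the minimization in i) is not convex, but $\epsilon_*$ can still be found by convex optimization. Let $R_k$ be the function $R$ of Lemma \ref{upper} for the operators $f_j(\omega)B_j$, $j\neq k$, where only $k=0$ is used if $A$ is unbounded. For $\epsilon\geq0$, we have $\epsilon_*(\omega)>\epsilon$ exactly when one of the functions
\[
z\mapsto\dist(\omega^2-z,f_k(\omega)K_k)^2-(R_k(z)+\epsilon)^2,\qquad z\in\C,
\]
takes a positive value. These functions are concave. Indeed, the first term minus $|z|^2$ is an infimum of affine functions, $R_k(z)^2-|z|^2$ is a supremum of affine functions by Lemma \ref{upper}, and $R_k$ is convex.
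\end{rem}

By Theorem \ref{res}, the set $\Sigma^\epsilon(T):=\{\omega\in\cC:\epsilon_*(\omega)<\epsilon\}$ is the smallest enclosure of the $\epsilon$-pseudospectrum that follows from $K_0,\dots,K_N$. The counterpart of \cite[Theorem 4.3]{ET} for this set is as follows.

\begin{prop}
For every $\epsilon>0$, we have $\partial\Sigma^\epsilon(T)=\{\omega\in\cC:\epsilon_*(\omega)=\epsilon\}$.
\end{prop}
\begin{proof}
By continuity, it suffices to show that a point $\omega_0$ with $\epsilon_*(\omega_0)>0$ is not a local minimum of $\epsilon_*$. We construct a matrix function $S$ of the form \eqref{T} with $m(S(\omega))\geq\epsilon_*(\omega)$ on $\cC$ and equality at $\omega_0$. Let $\beta$ and $(v_j)$ be minimizers at $\omega_0$ in the proof of Theorem \ref{res} i).

If $A$ is unbounded and $\beta_0\in K_0$, then $\gamma_\beta\equiv0$ and we take $S=t_\beta$. Otherwise each point $(\beta_j,\beta_j^2+v_j)$ lies in the convex hull of $\{(x,x^2):x\in K_j\}$. For bounded $K_j$ this hull is closed, and for unbounded $K_0$ the point lies on the chord over a gap or in the interior of $\cD(A)$. By Carath\'eodory's theorem, the point belongs to the shell of a diagonal $3\times3$ matrix with spectrum in $K_j$. The construction in Lemma \ref{primal} gives $S$ with $m(S(\omega_0))\leq\epsilon_*(\omega_0)$. Since \eqref{eps} does not decrease when the sets $K_j$ shrink, $m(S(\omega))\geq\epsilon_*(\omega)$ on $\cC$.

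Choose unit vectors with $|(S^{-1}(\omega_0)u,u')|=\|S^{-1}(\omega_0)\|$. If $\omega_0$ were a local minimum of $\epsilon_*$, the rational function $(S^{-1}(\cdot)u,u')$ would be a non-zero constant by the maximum principle. But it tends to zero at infinity.
\end{proof}

\subsection{The case of one Lorentz term}

For general $N$, Theorem \ref{res} describes $\Sigma(T)$ pointwise. For $N=1$ we can also give its boundary curves. Write $B:=B_1$ and $\kappa:=-f_1$. On the open set $\mathcal U:=\{\omega\in\cC_0:\im\kappa(\omega)\neq0\}$, the equation $t_{(\alpha,\beta)}(\omega)=0$ has the unique real solution
\[
\hat\beta:=-\frac{\im\omega^2}{\im\kappa},\qquad\hat\alpha:=\re\omega^2+\hat\beta\re\kappa;
\]
compare \cite[Proposition 2.6]{ET}. We have $W_\Omega(T)\setminus i\R\subset\mathcal U$, since $d_1>0$ prevents $\kappa$ and $\omega^2$ from being real simultaneously on $\cC_0$. Consider on $\mathcal U$ the function
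\begin{equation}\label{D}
(\hat\alpha-a)(b-\hat\alpha)-|\kappa|^2(\hat\beta-a')(b'-\hat\beta).
\end{equation}
For a gap $G=(a,b)$ of $\sigma(A)$, let $D_G$ be \eqref{D} with $[a',b']=I_1$. If $A$ is bounded, then for a gap $G=(a',b')$ of $\sigma(B)$, let $D_G$ be the negative of \eqref{D} with $[a,b]=I_0$. Below, $G$ ranges over the gaps of both kinds. For matrices, the first statement is a form of Wielandt's theorem \cite{Wie}.

\begin{cor}\label{one}
Let $N=1$ and set $\Lambda:=\bigcup_G\{\omega\in\mathcal U:D_G(\omega)=0\}$. Then:
\begin{itemize}
\item[\rm i)] $\Sigma(T)\setminus i\R=\{\omega\in W_\Omega(T)\setminus i\R:\ D_G(\omega)\leq0\text{ for all }G\}$.
\item[\rm ii)] $\partial\Sigma(T)\setminus i\R=\bigl(\Sigma(T)\setminus i\R\bigr)\cap\bigl(W_{\partial\Omega}(T)\cup\overline\Lambda\bigr)$.
\end{itemize}
\end{cor}
\begin{proof}
i) The inequalities state that $\gamma_{(\hat\alpha,\hat\beta)}(\omega)=0$, so Theorem \ref{res} i) applies.

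ii) From $t_{(x,y)}=(x-\hat\alpha)-\kappa(y-\hat\beta)$ it follows that \eqref{D} equals
\[
\frac{|\kappa|^2}{\im\kappa}\,\im\frac{t_{(a,a')}t_{(b,b')}}{\kappa}.
\]
By the open mapping theorem, $D_G$ takes positive values arbitrarily close to each of its zeros. Every point of $\overline\Lambda$ is therefore a limit of points outside $\Sigma(T)$. The same holds for the points of $W_{\partial\Omega}(T)\setminus i\R=\partial W_\Omega(T)\setminus i\R$, and the inclusion $\supset$ follows.

Conversely, let $\omega\in\partial\Sigma(T)\setminus i\R$ lie outside $W_{\partial\Omega}(T)$. Every small disk about $\omega$ is contained in $W_\Omega(T)\setminus i\R$ and contains a point where some $D_G$ is positive. Since $\Sigma(T)$ is closed, $D_G(\omega)\leq0$. The disk thus meets $\Lambda$.
\end{proof}

\begin{rem}
Let $N=1$, $c_1>0$, $\sigma(A)=\{n^2:n\in\mathbb Z\}$, and $\sigma(B)=[0,1]$. Then $\R\subset W_\Omega(T)$, and \eqref{old} applies at no real frequency. For real $\omega\neq0$ we have $(\hat\alpha,\hat\beta)=(\omega^2,0)$, while $T(0)=A$. Hence $\Sigma(T)\cap\R=\mathbb Z$, and Theorem \ref{res} bounds the resolvent at every other real frequency.
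\end{rem}

\end{document}
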